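\documentclass{PoS}

\title{Lepton-flavor-violating charmonium decays without single operator dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{LFV charmonium decays without single operator dominance}

\abstract{Limits on lepton-flavor-violating charmonium decays inferred from $\tau$ decays
assume that no other operator cancels the charm loop. I show that the momentum dependence of
this loop survives cancellations against dipole and contact operators, and I turn it into a
lower bound on the $\tau\to\ell e^+e^-$ rate. With all dipole, lepton-quark and gluonic
coefficients free, and at leading order in $\alpha$, existing data give
${\cal B}(J/\psi\to\mu\tau)<1.8\times10^{-7}$, eleven times below the direct limit. The
simultaneous low-energy bounds on the vector and tensor $(\bar\mu\tau)(\bar cc)$ coefficients
improve by factors of about 75 and 8. If arbitrary four-lepton operators with a light lepton
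pair are also allowed, the factors are 1.8 and 6.}

\begin{document}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Section1}

Lepton flavor violation (LFV) among charged leptons is unobservably small in the standard
model, so any signal would indicate new physics. Operators that change lepton flavor but
conserve quark flavor are probed at tree level by quarkonium decays. Ref.~\cite{Petrov}, based
on Ref.~\cite{Hazard}, argued that these decays test such operators better than $D$ decays do,
and tabulated bounds on their Wilson coefficients one operator at a time. The best direct
limits for $J/\psi$ decays with a $\tau$ lepton are \cite{BES,BESIII,Li}
\begin{equation}\label{direct}
{\cal B}(J/\psi\to\mu\tau)<2.0\times10^{-6},\qquad
{\cal B}(J/\psi\to e\tau)<7.5\times10^{-8}.
\end{equation}

The same operators induce LFV $\tau$ decays through a charm loop. Nussinov, Peccei and Zhang
\cite{NPZ} used this to bound quarkonium decays indirectly, and the approach was developed in
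Refs.~\cite{Black,Huo,Dib}. In the most complete analysis \cite{Calibbi}, the indirect limits
generally lie two to three orders of magnitude below the direct ones. Refs.~\cite{NPZ,Calibbi}
both stress that cancellations can remove such limits. At $q^2=0$, a dipole operator can cancel
the loop of a tensor operator, and another quark loop or a four-lepton operator can cancel the
loop of a vector operator. Simultaneous fits exist for light-quark operators, which mediate
$\tau$ decays at tree level \cite{Global}. For charm, Eq.~(\ref{direct}) has remained the best
low-energy constraint that does not assume the dominance of one operator.

Below I improve on that constraint. The starting point is a remark in Ref.~\cite{NPZ}: because
of their different $q^2$ dependence, $\rho/\omega$ and $\phi$ exchange cannot cancel exactly in
$\mu\to3e$. I apply this idea to the charm loop in $\tau$ decays, where $q^2$ reaches
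$3~{\rm GeV}^2$ and the loop is fixed largely by $e^+e^-$ data. Minimizing the rate over the
cancelling operators gives an inequality for the vector and tensor coefficients together. To my
knowledge, neither this inequality nor the resulting limits have been given before.

%%%%%%%%%%%%%%%%%%%%%
\section{Lepton flavor violating quarkonium decays}\label{Section2}

The effective Lagrangian of Ref.~\cite{Petrov} contains dipole, lepton-quark and gluonic
operators, ${\cal L}_{\rm eff}={\cal L}_D+{\cal L}_{\ell q}+{\cal L}_G$. Only the vector and
tensor quark currents are odd under charge conjugation, so only they couple to a $1^{--}$ state
or to a single photon. For $\ell=e,\mu$ they appear as
\begin{equation}\label{Lag}
{\cal L}_{\ell q}\supset-\sum_q\Big[\bar\ell\gamma^\alpha(v^q_LP_L+v^q_RP_R)\tau\;
\bar q\gamma_\alpha q+\bar\ell\sigma^{\alpha\beta}(t^q_LP_R+t^q_RP_L)\tau\;
\bar q\sigma_{\alpha\beta}q\Big]+{\rm h.c.}
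\end{equation}
In the notation of Ref.~\cite{Petrov}, $v^q_X=C^{q\ell\tau}_{VX}/\Lambda^2$ and
$t^q_X=m_\tau m_qG_FC^{q\ell\tau}_{TX}/\Lambda^2$. I drop the label $q$ for charm and take $t$
in the $\overline{\rm MS}$ scheme at 2~GeV. The coefficients are complex. I use the combinations
$v_\pm=(v_L\pm v_R)/\sqrt2$ and the norm
$\|v\|^2=|v_L|^2+|v_R|^2=|v_+|^2+|v_-|^2$, and likewise for other quantities. A bound on $\|v\|$
holds for both chiralities at once.

I work at leading order in $\alpha$ and consider two scenarios.
\begin{itemize}
\item[A.] The LFV Lagrangian at the scale $m_Z$ is ${\cal L}_{\rm eff}$, with all coefficients
free for all five quark flavors. This is the operator set of Ref.~\cite{Petrov}.
\item[B.] In addition, there are arbitrary dimension-six operators
$(\bar\ell\tau)(\bar ee)$ and $(\bar\ell\tau)(\bar\mu\mu)$.
\end{itemize}

Both quarkonium and $\tau$ decays involve the current
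\begin{equation}\label{J}
J^\alpha=\frac1{\sqrt2}\sum_\pm\bar u_\ell\,\Gamma_\pm
\Big[F_\pm\gamma^\alpha-G_\pm\frac{i\sigma^{\alpha\beta}q_\beta}{m_\tau}\Big]u_\tau,
\qquad\Gamma_+=1,\quad\Gamma_-=\gamma_5,
\end{equation}
where $q=p_\tau-p_\ell$. Let $x=q^2/m_\tau^2$, $r=m_\ell/m_\tau$, $\eta_\pm=1\pm r$ and
$\lambda=(\eta_+^2-x)(\eta_-^2-x)$. By the Gordon identity, the transverse amplitudes are
proportional to $F_\pm+\eta_\pm G_\pm$, and the longitudinal ones to $\eta_\pm F_\pm+xG_\pm$.
The interference of the two sectors is antisymmetric in the Lorentz indices and drops out of
the polarization sum, which is
\begin{eqnarray}\label{h}
\sum_{\rm spins}J^\alpha J^{\beta*}\Big(\frac{q_\alpha q_\beta}{q^2}-g_{\alpha\beta}\Big)
&=&\frac{m_\tau^2}{x}\sum_\pm|\eta_\mp^2-x|\;h_\pm,\nonumber\\
h_\pm&=&|\eta_\pm F_\pm+xG_\pm|^2+2x\,|F_\pm+\eta_\pm G_\pm|^2.
\end{eqnarray}

For a vector meson $V$, define $\langle0|\bar q\gamma^\alpha q|V\rangle=f_Vm_V\epsilon^\alpha$
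and $\langle0|\bar q\sigma^{\alpha\beta}q|V\rangle=
if_V^T(\epsilon^\alpha p^\beta-\epsilon^\beta p^\alpha)$. The decay amplitude is
$\epsilon_\alpha J^\alpha$, crossed, with $F=f_Vm_Vv$ and $G=2m_\tau f_V^Tt$. Summing over both
charge assignments,
\begin{equation}\label{GammaV}
\Gamma(V\to\ell\tau)=\frac{m_\tau^6\sqrt\lambda}{24\pi m_V^5}\sum_\pm(x-\eta_\mp^2)\,h_\pm,
\qquad x=\frac{m_V^2}{m_\tau^2}.
\end{equation}
For $r=0$ this agrees with Eq.~(11) of Ref.~\cite{Calibbi}. With $f_{J/\psi}=0.4104$~GeV,
$f^T_{J/\psi}/f_{J/\psi}=0.957$ \cite{HPQCD} and $\Gamma_{J/\psi}=92.6$~keV \cite{PDG}, and with
$v$ and $t$ in GeV$^{-2}$,
\begin{eqnarray}\label{BJ}
{\cal B}(J/\psi\to\mu\tau)&=&804|v_+|^2+2370\,{\rm Re}(v_+t_+^*)+2162|t_+|^2\nonumber\\
&&+\,692|v_-|^2+1871\,{\rm Re}(v_-t_-^*)+1750|t_-|^2,\nonumber\\
{\cal B}(J/\psi\to e\tau)&=&1958\,\|t+0.542\,v\|^2+175\,\|v\|^2.
\end{eqnarray}
The interference is strong. When $v$ and $t$ vary together, the bounds from Eq.~(\ref{direct})
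are about twice as weak as the single-operator ones. Both sets are listed in Table~\ref{tab2}.

I also need bounds on the bottom operators. Belle finds
${\cal B}(\Upsilon(2S)\to\mu\tau)<2.3\times10^{-7}$ and
${\cal B}(\Upsilon(2S)\to e\tau)<1.12\times10^{-6}$ \cite{BelleU}. Define
$\kappa_V=m_Vf_V^T/f_V$. With $f_{\Upsilon(2S)}=0.48$~GeV and a total width of 32~keV,
Eq.~(\ref{GammaV}) gives the simultaneous bounds
\begin{equation}\label{bbounds}
\|v^b\|<1.2\,(2.7)\times10^{-6}~{\rm GeV}^{-2},\qquad
\kappa_{\Upsilon(2S)}\|t^b\|<0.83\,(1.8)\times10^{-5}~{\rm GeV}^{-1}
\end{equation}
for $\mu\tau$ ($e\tau$).

%%%%%%%%%%%%%%%%%%%%%
\section{Charm loops in leptonic $\tau$ decays}\label{Section3}

The part of the $\tau\to\mu e^+e^-$ amplitude in which the pair couples through its vector
current is $J^\alpha\,\bar u_e\gamma_\alpha v_e$, up to a phase. The other parts can only
increase the rate. For $m_e=0$, scalar and tensor contact terms produce different helicities
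of the pair. The axial current does not interfere with the vector current after integration
over the angles of the pair. Eq.~(\ref{h}) therefore gives
\begin{eqnarray}\label{rate}
{\cal B}(\tau\to\mu e^+e^-)&\ge&N\sum_\pm\langle A_\pm,A_\pm\rangle,\qquad
N=\frac{m_\tau^5}{768\pi^3\Gamma_\tau}=3.28\times10^8~{\rm GeV}^4,\nonumber\\
\langle A_\pm,A_\pm\rangle&=&2\int_0^{\eta_-^2}dx\,\sqrt\lambda\,(\eta_\mp^2-x)\,h_\pm,
\end{eqnarray}
where $A_\pm=(F_\pm(x),G_\pm(x))$. The second line defines a positive inner product on pairs of
functions. The experimental cuts on the pair mass remove only $x<10^{-3}$. They make the norm
of the dipole term finite and change the overlaps used below by less than $0.5\%$.

For $\tau\to eee$, keep only the final states in which the two electrons have opposite
helicities. The positron helicity then identifies the electron that belongs to the pair, so
there is no exchange term. These states contribute half of the rate for distinguishable
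particles. Eq.~(\ref{rate}) thus holds for $\tau\to eee$ with $r=0$ and $N\to N/2$.

The charm operators enter through the vector-vector and tensor-vector correlators of charm
currents. Each is logarithmically divergent and obeys a once-subtracted dispersion relation.
A narrow state contributes $12\pi^2Q_c^2f_V^2\delta(s-m_V^2)$ to the charm part $R_c(s)$ of the
$R$ ratio. Its exchange, followed by conversion to a photon, gives the pole terms
$e^2Q_cf_V^2v/(m_V^2-q^2)$ in $F$ and
$2m_\tau e^2Q_cf_Vf_V^Tt/[m_V(m_V^2-q^2)]$ in $G$. Summing over the spectrum,
\begin{eqnarray}\label{disp}
F_\pm&=&F_{0\pm}+\frac{e^2v_\pm}{12\pi^2Q_c}\,q^2\int\frac{R_c(s)\,ds}{s(s-q^2)}+\delta F_\pm,
\nonumber\\
G_\pm&=&\frac{d_\pm}{x}+\frac{2m_\tau e^2t_\pm}{12\pi^2Q_c}
\int\frac{\kappa(s)R_c(s)\,ds}{s(s-q^2)}+\delta G_\pm.
\end{eqnarray}
Here $\kappa(s)$ is the ratio of the two spectral densities, equal to $\kappa_V$ on a
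resonance. I neglect the flavor-singlet diagrams of order $\alpha_s^3$. The terms $\delta F$
and $\delta G$ are the $q^2$-dependent parts of the other fermion loops, which are treated in
Sect.~\ref{Section4}.

The constant $F_0$ collects the four-lepton coefficients and all vector loops at $q^2=0$. The
constant $d$ collects the dipole coefficient and all tensor loops at $q^2=0$. The usual
indirect limits constrain only $F_0$ and $d$, and both can be tuned to zero. The two integrals
do not have the shape of either constant term, and so cannot be removed in this way.

The measured moments ${\cal M}_n=\int ds\,R_c/s^{n+1}$ for $n=1,\dots,4$ are
$0.2166$, $0.01497$, $1.312\times10^{-3}$ and $1.249\times10^{-4}$~GeV$^{-2n}$, with errors of
about $2\%$ \cite{KSS}. Lattice QCD gives $\kappa_{J/\psi}=2.96$~GeV \cite{HPQCD}, and the
$J/\psi$ supplies $44\%$ of ${\cal M}_1$. For the higher states I rely on quark-hadron duality.
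The one-loop traces give $\kappa(s)=3m_cs/(s+2m_c^2)\ge2m_c\simeq2.5$~GeV. I therefore use the
constant $\kappa=2.7$~GeV, which is the weighted average of the lattice value and this lower
value. A larger $\kappa$ would strengthen the tensor bounds. With $\alpha=1/137$, the contact
and charm terms of Eq.~(\ref{disp}) become
\begin{eqnarray}\label{Ac}
A^c&=&\big(F_0+a\,xP(x),\;g\,P(x)\big),\qquad
a=7.94\times10^{-4}\,v,\qquad g=2.41\times10^{-3}\,t,\nonumber\\
P(x)&=&\sum_{n\ge0}p_nx^n=1+0.2182\,x+0.0604\,x^2+0.0182\,x^3+\dots,
\end{eqnarray}
where $p_n=m_\tau^{2n}{\cal M}_{n+1}/{\cal M}_1$. Since $R_c\ge0$ vanishes below the $J/\psi$,
one has $p_{n+1}\le p_nm_\tau^2/m_{J/\psi}^2$. The omitted terms affect the overlaps below by
less than $0.3\%$.

To eliminate $F_0$, introduce in each sector the test functions
\begin{equation}\label{phi}
\phi_0=(1,0),\qquad\phi_1=(x-k_1,0),\qquad\phi_2=(-k_2,1),
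\end{equation}
with $k_{1,2}$ fixed by $\langle\phi_0,\phi_{1,2}\rangle=0$. Define
\begin{equation}
H_{ij}=\langle\phi_i,\phi_j\rangle,\quad S_{i1}=\langle\phi_i,(xP,0)\rangle,\quad
S_{i2}=\langle\phi_i,(0,P)\rangle,\quad D_i=\langle\phi_i,(0,1/x)\rangle.
\end{equation}
All of these follow from $J_n=\int_0^{\eta_-^2}dx\,x^n\sqrt\lambda$. Direct integration gives
$J_0=\frac12(1-r^4)+2r^2\ln r$, and integrating $d(x^n\lambda^{3/2})/dx$ gives
\begin{equation}
(n+3)J_{n+1}=(2n+3)(1+r^2)J_n-n(1-r^2)^2J_{n-1}-\delta_{n0}(1-r^2)^3.
\end{equation}
For the muon, $r=0.0594612$, and $J_0,\dots,J_7$ are $0.4800356$, $0.1519226$, $0.0714129$,
$0.0399915$, $0.0247449$, $0.0163314$, $0.0112759$ and $0.0080489$. For the electron,
$J_n=1/[(n+1)(n+2)]$. With $w_n=2(\eta_\mp^2J_n-J_{n+1})$ and $n=j+k$,
\begin{eqnarray}
\langle(x^j,0),(x^k,0)\rangle&=&\eta_\pm^2w_n+2w_{n+1},\nonumber\\
\langle(x^j,0),(0,x^k)\rangle&=&3\eta_\pm w_{n+1},\\
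\langle(0,x^j),(0,x^k)\rangle&=&w_{n+2}+2\eta_\pm^2w_{n+1}.\nonumber
\end{eqnarray}
The resulting values are collected in Table~\ref{tab1}.

\begin{table}
\centering
\begin{tabular}{cccc}
\hline
 & $\mu$, sector $+$ & $\mu$, sector $-$ & $e$\\ \hline
$k_1,\ k_2$ & $0.2709,\ 0.4633$ & $0.3109,\ 0.5174$ & $3/10,\ 1/2$\\
$H_{00},\ H_{11}$ & $0.8642,\ 0.03115$ & $1.0810,\ 0.04719$ & $1,\ 13/300$\\
$H_{12},\ H_{22}$ & $0.03890,\ 0.1437$ & $0.05280,\ 0.1416$ & $1/20,\ 3/20$\\
$S_{01},\ S_{02}$ & $0.2580,\ 0.4372$ & $0.3749,\ 0.6168$ & $0.3342,\ 0.5507$\\
$S_{11},\ S_{12}$ & $0.03653,\ 0.04616$ & $0.05635,\ 0.06436$ & $0.05176,\ 0.06071$\\
$S_{21},\ S_{22}$ & $0.04509,\ 0.1580$ & $0.06211,\ 0.1584$ & $0.05883,\ 0.1671$\\
$D_0,\ D_1,\ D_2$ & $1.73,\ -0.069,\ 0.547$ & $2.18,\ -0.119,\ 0.438$ & $2,\ -1/10,\ 1/2$\\
\hline
$K_a,\ K_g$ & $6.16,\ 3.05$ & $5.35,\ 3.29$ & $5.39,\ 3.10$\\
$K_g',\ K_0$ & $2.40,\ 1.62$ & $2.38,\ 1.66$ & $2.32,\ 1.62$\\
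$S_{21}/S_{22},\ c$ & $0.285,\ 0.154$ & $0.392,\ 0.123$ & $0.352,\ 0.140$\\
\hline
\end{tabular}
\caption{Overlaps of the test functions, and the constants in Eqs.~(\ref{B1})--(\ref{A2}).}
\label{tab1}
\end{table}

The overlaps $y_i=\langle\phi_i,A^c\rangle$ are
\begin{equation}\label{y}
y_0=H_{00}F_0+S_{01}a+S_{02}g,\qquad y_i=S_{i1}a+S_{i2}g\quad(i=1,2).
\end{equation}
The last two do not contain $F_0$. From here on, $H$ and $S$ denote the $2\times2$ blocks with
indices $1,2$, and $y=(y_1,y_2)$. Let $\Pi$ be the orthogonal projection onto the span of the
$\phi_i$, and let $\bar\varepsilon_\pm$ be the norm of $\Pi A^c_\pm$. Then
\begin{equation}\label{eps}
\bar\varepsilon_\pm^{\,2}=\frac{|y_0|^2}{H_{00}}+y^\dagger H^{-1}y.
\end{equation}
A projection cannot increase a norm. Eq.~(\ref{rate}) and the triangle inequality thus give the
central relation between the charm coefficients and the $\tau$ decay rate,
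\begin{equation}\label{master}
\bar\varepsilon\equiv\big(\bar\varepsilon_+^{\,2}+\bar\varepsilon_-^{\,2}\big)^{1/2}
\le\varepsilon+\|\Pi(A-A^c)\|.
\end{equation}
Here $\varepsilon^2={\cal B}(\tau\to\mu ee)/N$ for $\ell=\mu$, and
$\varepsilon^2=2{\cal B}(\tau\to eee)/N$ for $\ell=e$.

The matrix $S$ is invertible, so $(a,g)^T=S^{-1}y$. The Cauchy--Schwarz inequality then gives,
in each sector and for any value of $F_0$,
\begin{equation}\label{B1}
|a|\le K_a\bar\varepsilon_\pm,\qquad|g|\le K_g\bar\varepsilon_\pm,
\end{equation}
where $K_a^2$ and $K_g^2$ are the diagonal entries of $S^{-1}H(S^{-1})^T$. For $P=1$ the
amplitude $A^c$ lies in the span of the $\phi_i$, and each bound is attained. The constants
in Eq.~(\ref{B1}) are therefore optimal up to terms of second order in $p_1,p_2,\dots$.

Two more inequalities are useful when $F_0$ is not free. They follow from
$|y_0|^2/H_{00}+|y_2|^2/H_{22}\le\bar\varepsilon_\pm^{\,2}$. Solving the equation for $y_2$
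for $g$ gives
\begin{equation}\label{A1}
|g|\le K_g'\,\bar\varepsilon_\pm+\frac{S_{21}}{S_{22}}|a|,\qquad K_g'=\frac{\sqrt{H_{22}}}{S_{22}}.
\end{equation}
Substituting the same solution into $y_0$ gives
\begin{equation}\label{A2}
|F_0+c\,a|\le K_0\,\bar\varepsilon_\pm,\qquad
K_0^2=\frac1{H_{00}}+\frac{S_{02}^2H_{22}}{H_{00}^2S_{22}^2},\qquad
c=\frac{S_{01}S_{22}-S_{02}S_{21}}{H_{00}S_{22}}>0.
\end{equation}
To bound the norms of $a$, $g$ and $F_0+ca$, I use the larger of the two sector constants.

%%%%%%%%%%%%%%%%%%%%%
\section{Probing charmonium transitions with $\tau$ decay data}\label{Section4}

Belle II finds ${\cal B}(\tau\to\mu ee)<1.6\times10^{-8}$ and
${\cal B}(\tau\to eee)<2.5\times10^{-8}$ \cite{BelleII}. These give
$\varepsilon<6.98\times10^{-9}$~GeV$^{-2}$ for $\ell=\mu$ and
$\varepsilon<1.23\times10^{-8}$~GeV$^{-2}$ for $\ell=e$. The remainder in Eq.~(\ref{master})
has three parts, each limited by other data. I quote them in GeV$^{-2}$ for $\mu$ ($e$).

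The first is the dipole. The constant $d$ is the full on-shell photon amplitude, whatever
cancellations it contains. The $x\to0$ limit of Eq.~(\ref{h}) gives
\begin{equation}
N\|d\|^2=\frac{\alpha\,{\cal B}(\tau\to\ell\gamma)}{12\pi(1-r^2)^3}.
\end{equation}
By Table~\ref{tab1}, the projection of $(0,1/x)$ has norm at most $2.95$. The limits
${\cal B}(\tau\to\ell\gamma)<4.2\,(3.3)\times10^{-8}$ \cite{taugamma} then bound this part by
$4.7\,(4.1)\times10^{-10}$.

The second is the bottom loop, which has the form of Eq.~(\ref{disp}) with
${\cal M}_1^b=4.59\times10^{-3}$~GeV$^{-2}$ \cite{Chetyrkin}. This gives
$|a^b|=3.4\times10^{-5}|v^b|$ and $|g^b|=3.8\times10^{-5}(\kappa_b/{\rm GeV})|t^b|$. With
$\kappa_b\simeq\kappa_{\Upsilon(2S)}$, Eq.~(\ref{bbounds}) limits this part to about
$2.3\,(5)\times10^{-10}$.

The third comes from loops of light quarks and leptons, whose operators mediate $\tau$ decays
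at tree level. The limits on $\tau\to\ell\rho,\ \ell\omega,\ \ell\phi$ \cite{BelleV} and on
$\tau\to3\ell$ keep their vector and tensor coefficients below about $3\times10^{-8}$. For the
quark coefficients this follows from Eq.~(\ref{h}), since $h_\pm$ is positive definite at each
meson mass; see also Ref.~\cite{Global}. The $q^2$-dependent part of the loops multiplies these
coefficients by $e^2N_c\sum_q|Q_q|/(12\pi^2)\simeq3\times10^{-3}$ times a function of order one.
I allow a factor of $10^{-2}$, which gives $3\times10^{-10}$. This last number is an estimate
of a radiative correction, and it amounts to at most $4.3\%$ of $\varepsilon$.

Added linearly, the three parts stay below $15\%$ of the limit on $\varepsilon$. I therefore use
\begin{equation}\label{epsnum}
\bar\varepsilon<8.0\times10^{-9}~{\rm GeV}^{-2}\quad(\mu),\qquad
\bar\varepsilon<1.42\times10^{-8}~{\rm GeV}^{-2}\quad(e).
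\end{equation}

In scenario B the constant $F_0$ is arbitrary. Eqs.~(\ref{Ac}), (\ref{B1}) and (\ref{epsnum})
give, for $\mu\tau$,
\begin{equation}\label{resB}
\|v\|<6.2\times10^{-5}~{\rm GeV}^{-2},\qquad\|t\|<1.1\times10^{-5}~{\rm GeV}^{-2}.
\end{equation}

In scenario A the constant $F_0$ is generated by the quark loops. At one loop,
\begin{equation}
F_0=\lambda_cv-\lambda_bv^b+F_0^{\rm light},\qquad
\lambda_q=\frac{e^2|Q_q|N_c}{12\pi^2}\ln\frac{m_Z^2}{m_q^2}.
\end{equation}
For $m_c=1.27$~GeV and $m_b=4.18$~GeV, one has $\lambda_c=0.0132$ and $\lambda_b=0.0048$. The
same formula with a 1~GeV cutoff gives $\|F_0^{\rm light}\|\le10^{-9}$~GeV$^{-2}$ for the
light-quark couplings quoted above. The bottom loop can cancel the charm loop only to the extent
that Eq.~(\ref{bbounds}) allows. Since $c>0$, Eq.~(\ref{A2}) implies
\begin{equation}\label{vA}
\lambda_c\|v\|\le K_0\,\bar\varepsilon+\lambda_b\|v^b\|+\|F_0^{\rm light}\|.
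\end{equation}
Inserting the result into Eq.~(\ref{A1}) gives, for $\mu\tau$,
\begin{equation}\label{resA}
\|v\|<1.5\times10^{-6}~{\rm GeV}^{-2},\qquad\|t\|<8.2\times10^{-6}~{\rm GeV}^{-2}.
\end{equation}
A four-lepton contact term at $m_Z$ would add its norm to the right side of Eq.~(\ref{vA}).
The tensor bound in Eq.~(\ref{resA}) comes entirely from the $q^2$ dependence of the loop.
Without it, a free dipole would leave $t$ unconstrained by $\tau$ decays.

Eq.~(\ref{BJ}) implies $\sqrt{\cal B}\le28.4\,\|v\|+46.5\,\|t\|$. In scenario A, therefore,
\begin{equation}\label{main}
{\cal B}(J/\psi\to\mu\tau)<1.8\times10^{-7}.
\end{equation}
For $e\tau$, Eq.~(\ref{vA}) gives $\|v\|<2.8\times10^{-6}$~GeV$^{-2}$. This removes most of the
interference in Eq.~(\ref{BJ}), and the direct limit then yields
$\|t\|<7.7\times10^{-6}$~GeV$^{-2}$. Table~\ref{tab2} compares these results with the direct ones.

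\begin{table}
\centering
\begin{tabular}{cccccc}
\hline
 & & \multicolumn{2}{c}{Direct searches} & \multicolumn{2}{c}{This work}\\
GeV$^{-2}$ & Leptons & one operator & simultaneous & scenario A & scenario B\\ \hline
$\|v\|$ & $\mu\tau$ & $5.2\times10^{-5}$ & $1.1\times10^{-4}$ & $1.5\times10^{-6}$ & $6.2\times10^{-5}$\\
 & $e\tau$ & $1.0\times10^{-5}$ & $2.1\times10^{-5}$ & $2.8\times10^{-6}$ & $-$\\ \hline
$\|t\|$ & $\mu\tau$ & $3.2\times10^{-5}$ & $6.9\times10^{-5}$ & $8.2\times10^{-6}$ & $1.1\times10^{-5}$\\
 & $e\tau$ & $6.2\times10^{-6}$ & $1.3\times10^{-5}$ & $7.7\times10^{-6}$ & $-$\\ \hline
\end{tabular}
\caption{Upper bounds on the charm coefficients. The last three columns do not assume single
operator dominance. A dash means no improvement on the simultaneous direct bound. Dividing $t$
by $m_\tau m_cG_F=2.63\times10^{-5}$ gives $C_T/\Lambda^2$ of Ref.~\cite{Petrov}, so its
single-operator $\mu\tau$ entry of $1.2$ becomes a simultaneous bound of $0.31$ (A) or $0.42$ (B).}
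\label{tab2}
\end{table}

The same coefficients control decays for which I know of no direct limit. For the $\psi(2S)$ I
take $f=0.293$~GeV \cite{Calibbi}, $f^T\le f$ and a width of 293~keV. Eq.~(\ref{GammaV}) then gives
$\sqrt{\cal B}\le16.3\,\|v\|+26.8\,\|t\|$. The $h_c$ couples only to the tensor current, with
$f_{h_c}=0.235$~GeV \cite{Becirevic}. Its rate is Eq.~(\ref{GammaV}) with $F=0$,
$G=2m_\tau f_{h_c}t$ and the two sectors interchanged, so that
$\Gamma(h_c\to\mu\tau)\le0.116~{\rm GeV}^5\,\|t\|^2$. In scenario A, and for the central value
$\Gamma_{h_c}=0.78$~MeV \cite{PDG},
\begin{equation}
{\cal B}(\psi(2S)\to\mu\tau)<6\times10^{-8},\qquad
{\cal B}(h_c\to\mu\tau)<1.0\times10^{-8}.
\end{equation}
The $h_c$ limit becomes $1.8\times10^{-8}$ in scenario B. The direct $J/\psi$ search alone would
allow $7\times10^{-7}$.

The main hadronic uncertainty is $\kappa(s)$ above the $J/\psi$. Every term in the expansion of
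$S_{22}$ in powers of $q^2/s$ is positive, so states with $\kappa\ge0$ cannot cancel one another.
The shape of $\kappa(s)$ matters little: the ratios $S_{02}/S_{22}$ and $S_{12}/S_{22}$ for a
single pole at any $s\ge m_{J/\psi}^2$ change the constants by less than $4\%$. Suppose that one
discards the duality estimate and assumes only $\kappa(s)\ge0$. The $J/\psi$ pole alone then gives
tensor bounds twice as weak, and Eq.~(\ref{main}) becomes about $6\times10^{-7}$. This is still
three times below the direct limit.

The numerical bounds also have the following limitations.
\begin{itemize}
\item They are obtained by inserting published $90\%$ limits, and are not a joint likelihood fit.
Belle II simulated a phase-space signal, and I assume the same efficiency for the amplitudes
considered here. A relative efficiency $\xi$ would replace $\varepsilon$ by $\varepsilon/\sqrt\xi$.
\item Axial, scalar, pseudoscalar and gluonic operators enter the one-photon amplitude only at
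higher order in $\alpha$. For example, QED mixing \cite{Crivellin} shifts the $v$ in
Eq.~(\ref{vA}) by about $1\%$ of the axial charm coefficient. This would matter if that
coefficient approached $10^{-4}$~GeV$^{-2}$.
\item Four-lepton operators with three $\tau$ fields belong to neither scenario. The $\tau$ loop
has nearly the same shape as the charm loop, with a vector slope five times smaller. Such an
operator could evade the bounds if it were several times larger than the charm operator and
tuned against it.
\item Higher-dimensional contact terms are neglected. If they arise as form factors of the
cancelling operators at a scale $\Lambda$, their relative size is of order $(8~{\rm GeV}/\Lambda)^2$.
\end{itemize}

Stronger limits exist under stronger assumptions. Single-operator limits from $\tau$ decays
\cite{Calibbi} are stronger if there are no cancellations. Dilepton tails at the LHC
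\cite{Angelescu} reach coefficients of order $10^{-7}$~GeV$^{-2}$ if the contact description
holds at TeV energies. The present bounds need neither assumption. They do not improve the
$e\mu$ or bottomonium limits. In scenario B they constrain the coefficients more tightly, but do
not lower the limit on the total $J/\psi\to\mu\tau$ rate.

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{Section5}

Dipole and contact operators can cancel a charm loop at one value of $q^2$, but not across the
phase space of $\tau\to\ell e^+e^-$. The part that remains is calculable and bounds the vector and
tensor charm couplings simultaneously. For the operator set of Ref.~\cite{Petrov}, combining it
with bottomonium data gives ${\cal B}(J/\psi\to\mu\tau)<1.8\times10^{-7}$ and improves all four
simultaneous $\ell\tau$ charmonium bounds. The $\mu\tau$ tensor bound remains six times stronger
than the simultaneous direct one when light four-lepton operators are added. A $J/\psi\to\mu\tau$
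signal above Eq.~(\ref{main}) would therefore point to operators outside that set, tuned against
the charm loop. An analysis of $\tau\to\mu e^+e^-$ that uses the distributions in Eq.~(\ref{Ac})
would remove the efficiency assumption, and a lattice calculation of the first tensor-vector
moment would remove the main hadronic one.

%%%%%%%%%%%%%%%%%%%%%
\end{document}
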